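\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Mlog}{\mathbf M^{\mathrm{log}}}
\newcommand{\Blog}{\mathbf B^{\mathrm{log}}}
\newcommand{\Mpar}{\mathbf M^{\mathrm{par}}}
\newcommand{\hpar}{h^{\mathrm{par}}}
\newcommand{\Hst}{H_{\mathrm{st}}}
\newcommand{\Hvar}{H_{\mathrm{var}}}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fl}{\mathrm{Fl}}
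\newcommand{\nch}{\widetilde{\operatorname{ch}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\title[Multiplicativity via a moving pole]{Multiplicativity of the $\SL_n$ perverse filtration\\ via a moving pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wen's theorem that the perverse filtration of the coprime $\SL_n$ Hitchin system is multiplicative. We allow the Higgs field one pole, which moves along the curve. For generic residue, the normalized Chern roots of the universal bundle at the pole vanish on every Hitchin fiber. Nearby cycles turn this into a perverse bound for all tautological classes, on invariant and variant cohomology at once.
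\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The \texorpdfstring{$P=W$}{P=W} conjecture}

Throughout, $\Sigma$ denotes a connected smooth projective curve over $\C$ of genus $g\geq2$. In coprime rank and degree, nonabelian Hodge theory identifies the cohomology of a moduli space of Higgs bundles on $\Sigma$ with that of a twisted character variety. This cohomology therefore carries the perverse filtration $P_\bullet$ of the Hitchin map and the weight filtration $W_\bullet$ of the character variety. The $P=W$ conjecture of de Cataldo--Hausel--Migliorini \cite{dCHM12} is the equality $P_k=W_{2k}=W_{2k+1}$. Since cup product respects weights, it forces $P_\bullet$ to be multiplicative, which is false for general proper maps.

For $\GL_n$, the conjecture is a theorem of Maulik--Shen \cite{MS24} and Hausel--Mellit--Minets--Schiffmann \cite{HMMS}, with a further proof by Maulik--Shen--Yin \cite{MSY25}. In that case tautological classes generate the cohomology \cite{Mar02}, their weights are known \cite{She17}, and $W_\bullet$ has a Lefschetz symmetry \cite{Mel25}. The difficulty left after these three results is to bound the perversity of products of tautological classes; see \cite{dCMS22}.

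\subsection{The \texorpdfstring{$\SL_n$}{SLn} Hitchin system}

Take $n\geq2$ and a line bundle $L$ on $\Sigma$ whose degree is prime to $n$. We write $\bM$ for the moduli space of stable Higgs bundles $(E,\theta\colon E\to E\otimes K_\Sigma)$ of rank $n$, with determinant $L$ and trace zero. Put $r=(n^2-1)(g-1)$. Then $\bM$ is smooth of dimension $2r$, and the characteristic polynomial gives a projective morphism
\[
 h\colon\bM\longrightarrow\bB=\bigoplus_{i=2}^nH^0(\Sigma,K_\Sigma^{\otimes i}),\qquad\dim\bB=r.
\]
Its perverse filtration is
\[
 P_kH^m(\bM)=\im\bigl\{H^m(\bB,\ptau_{\leq k+r}Rh_*\Q_{\bM})\longrightarrow H^m(\bM)\bigr\}.
\]
We use rational coefficients; the statements over $\C$ follow by extension of scalars. Our aim is a simple proof of the following theorem of Wen \cite[Theorem~1.1]{Wen26}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
For every $g\geq2$, every $n\geq2$, and every $L$ of degree prime to $n$,
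\[
 P_iH^a(\bM)\cup P_jH^b(\bM)\subseteq P_{i+j}H^{a+b}(\bM)\qquad\text{for all }i,j,a,b.
\]
\end{theorem}

The group $\Gamma=\Pic^0(\Sigma)[n]$ acts on $\bM$ over $\bB$. Averaging splits $H^*(\bM)=\Hst\oplus\Hvar$ into invariant and variant parts, compatibly with $P_\bullet$. Tautological classes generate only $\Hst$. Wen observed that $\Hvar\cup\Hvar=0$ for degree reasons, so the problem is to control how tautological classes act on all of $H^*(\bM)$. We keep this reduction and replace the rest of his proof.

\subsection{Moving poles and eigenline classes}

Let $\mathbb U$ be a universal bundle on $\Sigma\times\bM$, and denote the projections by $p_\Sigma$ and $p_M$. The class $\nch(\mathbb U)=\ch(\mathbb U)e^{-c_1(\mathbb U)/n}$ depends only on the projective bundle of $\mathbb U$. The tautological classes are
\begin{equation}\label{eq:taut}
 c_k(\eta)=p_{M*}\bigl(p_\Sigma^*\eta\cup\nch_k(\mathbb U)\bigr)\in\Hst,\qquad k\geq2,\quad\eta\in H^*(\Sigma).
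\end{equation}

\begin{theorem}[Theorem~\ref{thm:bound}]\label{thm:intro-bound}
Multiplication by $c_k(\eta)$ maps $P_jH^*(\bM)$ into $P_{j+k}H^*(\bM)$.
\end{theorem}

Since $k!\,\nch_k$ is a power sum of Chern roots, it suffices to make each root raise perversity by at most one. We give $\theta$ a pole at a variable point $x\in\Sigma$, with residue eigenvalues $t\mu_1,\dots,t\mu_n$ for a generic $\mu$. When $t\neq0$, the Chern roots at $x$ come from the eigenlines of the residue. The residue theorem makes every spectral curve irreducible, so these eigenlines can be deformed into one another over any Hitchin fiber. The normalized roots thus vanish on every fiber, and the required bound follows formally. Nearby cycles carry it to $t=0$, where $H^*(\Sigma\times\bM)$ is a direct summand of the cohomology.

This argument needs only the formalism of perverse sheaves and basic properties of Higgs moduli. To deduce Theorem~\ref{thm:intro-main} we quote the three results \cite{Mar02,She17,Mel25} above and a theorem of Hausel--Pauly \cite{HP12}. None of the four concerns the perverse filtration, and we assume no case of $P=W$.

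The ingredients have the following sources. Bounding $\nch_k$ through the Chern roots of a flag at a moving point is the strategy of Maulik--Shen \cite{MS24}, based on Yun's global Springer theory \cite{Yun11,Yun12}. They control the roots with a parabolic support theorem, and transfer the bound by vanishing cycles. Generic residues and the zero-residue correspondence are taken from \cite[Section~8]{HMMS}; compare the fictitious puncture in \cite{Mel25}. Closest to our geometry are the recent proofs of $P=W$ by OpenAI \cite{OAI26}, for $\SL_n$ in composite rank, and by Su \cite{Su26}, for reductive groups. Both use a flag at a moving pole with deformed eigenvalues, in order to build the lowering operator of an $\mathfrak{sl}_2$-triple. Su also shows that the classes of line bundles at the punctures raise perversity by at most one. Our contribution is to apply such a bound to powers of the classes at the moving pole. This gives Theorem~\ref{thm:intro-bound} directly, with no support theorem and no lowering operator.

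Several other proofs of Theorem~\ref{thm:intro-main} are known. Wen constructs Fourier projectors for compactified Pryms and compares them with the endoscopic correspondence; see also Larsen \cite{Lar26}. The theorem follows from $P=W$ for $\SL_n$ \cite{OAI26,Su26}, whose proofs also need families of logarithmic connections and a study of weights on the variant part. Wang--Wang--Yu \cite[Corollary~4.7]{WWY26} deduce it from a general result on Ng\^o fibrations. They combine Ng\^o's freeness theorem with an obstruction theory for filtered modules in a stable $\infty$-category. Their result holds at the level of sheaves and does not involve the character variety. The proof below is specific to Higgs bundles, and in return avoids all of these constructions.

\subsection{Organization of the paper}

Section~\ref{sec:formal} contains two general lemmas on perverse filtrations. In Section~\ref{sec:pole} we apply them to Higgs bundles with a moving pole and obtain Theorem~\ref{thm:intro-bound}. Section~\ref{sec:mult} states the quoted results and derives Theorem~\ref{thm:intro-main}.

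\smallskip\noindent
\textbf{AI disclosure.} This paper was written by an AI model.

\section{Perverse filtrations and nearby cycles}\label{sec:formal}

\subsection{Pullback and pushforward}

We shall compare spaces of different dimensions over one base, so it is convenient to drop the normalization. For a proper morphism $p\colon Y\to S$ of complex varieties, put
\[
 F_jH^*(Y)=\im\bigl\{H^*(S,\ptau_{\leq j}Rp_*\Q_Y)\longrightarrow H^*(Y)\bigr\}.
\]
For the Hitchin map $h$ we have $P_k=F_{k+r}$.

\begin{lemma}\label{lem:functorial}
Let $Y'$ and $Y$ be smooth varieties, proper over $S$. Let $u\colon Y'\to Y$ be a morphism over $S$ for which $c=\dim Y-\dim Y'$ is constant. Then
\[
 u^*F_jH^*(Y)\subseteq F_jH^*(Y'),\qquad u_*F_jH^*(Y')\subseteq F_{j+2c}H^*(Y).
\]
\end{lemma}

\begin{proof}
The two maps are induced by the direct images on $S$ of the morphisms $\Q_Y\to Ru_*\Q_{Y'}$ and $Ru_*\Q_{Y'}\to\Q_Y[2c]$. Any morphism $K\to K'[m]$ induces a morphism $\ptau_{\leq j}K\to(\ptau_{\leq j+m}K')[m]$.
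\end{proof}

\subsection{Classes that vanish on nearby fibers}

A class of degree two always maps $F_j$ into $F_{j+2}$. The next lemma improves this by one; compare \cite[Proposition~1.4]{MS24} for the specialization step.

\begin{lemma}\label{lem:nearby}
Let $p\colon Y\to S\times\A^1$ be proper, with $Y\to\A^1$ smooth, and let $p_0\colon Y_0\to S$ be its fiber over $0\in\A^1$. Suppose that $\xi\in H^2(Y)$ restricts to zero on $p^{-1}(s,t)$ for all $s\in S$ and all $t\neq0$. Then
\[
 \xi|_{Y_0}\cup F_jH^*(Y_0)\subseteq F_{j+1}H^*(Y_0)\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Put $K=Rp_*\Q_Y$ and $K_0=Rp_{0*}\Q_{Y_0}$. Cup product gives morphisms $\xi\colon K\to K[2]$ and $\xi_0\colon K_0\to K_0[2]$. By proper base change, $\xi_0$ is the restriction of $\xi$ to $S\times\{0\}$.

Again by proper base change, each point $(s,t)$ with $t\neq0$ has an analytic neighborhood $U$ such that the class $\xi$ vanishes on $p^{-1}(U)$. The morphism $\xi$ is then zero on $U$, and so are the maps
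\[
 \pH^j(\xi)\colon\pH^j(K)\longrightarrow\pH^{j+2}(K).
\]
Morphisms between two perverse sheaves form a sheaf \cite[2.1.21--2.1.23]{BBD82}. Hence every $\pH^j(\xi)$ vanishes over $\{t\neq0\}$.

Let $\psi$ be the nearby cycle functor for $t$. Since $Y\to\A^1$ is smooth and $p$ is proper, the natural map $K_0\to\psi K$ is an isomorphism. By naturality it identifies $\xi_0$ with $\psi(\xi)$. The functor $\psi[-1]$ depends only on the restriction to $\{t\neq0\}$, and it is perverse $t$-exact \cite[Corollary~10.3.13]{KS90}. Therefore $\pH^j(\xi_0)=0$ for all $j$.

Finally, the composite
\[
 \ptau_{\leq j}K_0\xrightarrow{\ \xi_0\ }(\ptau_{\leq j+2}K_0)[2]\longrightarrow\pH^{j+2}(K_0)[-j]
\]
factors through $\pH^j(\xi_0)[-j]$, so it is zero. The first arrow thus lifts to $(\ptau_{\leq j+1}K_0)[2]$. Taking hypercohomology proves the lemma.
\end{proof}

\section{Parabolic Higgs bundles and tautological classes}\label{sec:pole}

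\subsection{Higgs moduli with a moving pole}

Let $\Mlog$ be the moduli space of triples $(x,E,\theta)$, where $x\in\Sigma$ and $(E,\theta\colon E\to E\otimes K_\Sigma(x))$ is a stable twisted Higgs bundle of rank $n$, determinant $L$ and trace zero. Let $\Blog\to\Sigma$ be the vector bundle with fibers $\bigoplus_{i=2}^nH^0(\Sigma,K_\Sigma(x)^{\otimes i})$. The characteristic polynomial defines a proper map $\Mlog\to\Blog$.

Existence and properness follow from the case of a fixed twist $K_\Sigma(D)$, where Nitsure constructs the moduli space $\bM^D$ and proves that its Hitchin map $\bM^D\to\bB^D$ is proper \cite[Theorem~6.1]{Nit91}. Indeed, let $\varphi$ be a nonconstant rational function with polar divisor $D$, and put $U=\Sigma\setminus D$. For $x\in U$, multiplication by $\varphi-\varphi(x)$ embeds $K_\Sigma(x)$ in $K_\Sigma(D)$ and does not affect stability. This realizes $\Mlog|_U$ as a closed subscheme of $U\times\bM^D$, and $\Blog|_U$ as a subbundle of $U\times\bB^D$, compatibly with the Hitchin maps. Such sets $U$ cover $\Sigma$, and the pieces glue because they represent the same functor on overlaps.

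By coprimality there is a universal family on $\Sigma\times\Mlog$. Restricting it to the pole gives a vector bundle $\mathcal V$ on $\Mlog$ with fibers $E_x$. The residue $\res_x\theta$ is a trace-free endomorphism of $\mathcal V$, so it defines a morphism
\[
 \res\colon\Mlog\longrightarrow[\mathfrak{sl}_n/\PGL_n].
\]
The zero scheme of the residue is $\Sigma\times\bM$. There $\mathcal V$ agrees with $\mathbb U$ up to a line bundle, and the Hitchin map is $\id\times h$ followed by the closed embedding $\Sigma\times\bB\hookrightarrow\Blog$.

The following lemma is standard when the pole is fixed; see \cite[Section~4]{MS21}.

\begin{lemma}\label{lem:smooth}
The morphism $\res$ is smooth.
\end{lemma}

\begin{proof}
We check the lifting criterion for an extension $R'\to R$ of local Artin $\C$-algebras with one-dimensional kernel. We are given a triple over $R$, a frame of the bundle at the pole, and a lift $\rho\in\mathfrak{sl}_n(R')$ of the residue matrix. Write $(x,E,\theta)$ for the triple over the closed point.

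As $\Sigma$ is a smooth curve, the pole and the framed bundle with its determinant lift to $R'$. Locally on $\Sigma$, the Higgs field lifts to a trace-free field with residue $\rho$. The differences of the local lifts define an obstruction in $H^1(\End_0E\otimes K_\Sigma)$. Changing the lift of the framed bundle alters this obstruction by an arbitrary element of the image of
\[
 [\theta,-]\colon H^1(\End_0E(-x))\longrightarrow H^1(\End_0E\otimes K_\Sigma).
\]
Up to sign, the Serre dual of this map is
\[
 [\theta,-]\colon H^0(\End_0E)\longrightarrow H^0(\End_0E\otimes K_\Sigma(x)).
\]
The latter is injective, because a stable Higgs bundle has only scalar endomorphisms. So the first map is surjective, and the obstruction can be removed.
\end{proof}

\subsection{The parabolic family}

Put $N=\binom n2$ and
\[
 \mu=(\mu_1,\dots,\mu_n)=(1,2,\dots,n-1,-N).
\]
The $\mu_i$ are distinct and sum to zero, and no nonempty proper subset of them sums to zero.

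Let $\Mpar$ parametrize a point $(x,E,\theta)$ of $\Mlog$, a scalar $t\in\A^1$, and a full flag $0=V_0\subset\dots\subset V_n=E_x$ such that $\res_x\theta$ preserves the flag and acts on $V_i/V_{i-1}$ by $t\mu_i$. Stability always refers to $(E,\theta)$, so no parabolic weights are involved. Recording the characteristic polynomial and $t$ gives
\[
 \hpar\colon\Mpar\longrightarrow\Blog\times\A^1.
\]
This map is proper, since $\Mpar$ is closed in the flag bundle of $\mathcal V$ over $\Mlog\times\A^1$.

Let $\Mpar_0$ be the fiber over $t=0$, and let $\bZ\subset\Mpar_0$ be the locus of zero residue. Then $\bZ$ is the flag bundle of $\mathbb U$, and we have a diagram of varieties proper over $\Blog$:
\begin{equation}\label{eq:correspondence}
 \Sigma\times\bM\xleftarrow{\ f\ }\bZ\xrightarrow{\ \iota\ }\Mpar_0.
\end{equation}
Here $f$ is smooth of relative dimension $N$. The identity in the next lemma is the zero-residue splitting of \cite[Section~8]{HMMS}.

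\begin{lemma}\label{lem:splitting}
The map $t\colon\Mpar\to\A^1$ is smooth, $\iota$ is a closed embedding of codimension $N$, and
\[
 f_*\iota^*\iota_*f^*=(-1)^Nn!\cdot\id\qquad\text{on }H^*(\Sigma\times\bM).
\]
\end{lemma}

\begin{proof}
Let $T\subset\A^1\times\Fl_n\times\mathfrak{sl}_n$ consist of the triples $(t,V_\bullet,\rho)$ such that $\rho$ preserves $V_\bullet$ and acts on $V_i/V_{i-1}$ by $t\mu_i$. It is an affine bundle over $\A^1\times\Fl_n$. The trace pairing identifies its fiber over $t=0$ with $T^*\Fl_n$.

By definition, $\Mpar\to[T/\PGL_n]$ is a base change of $\res$, so it is smooth by Lemma~\ref{lem:smooth}. Hence $t$ is smooth. Moreover, $\bZ$ is the inverse image of the zero section of $T^*\Fl_n$. Its normal bundle in $\Mpar_0$ is therefore the relative cotangent bundle $\Omega_f$, of rank $N$. The self-intersection and projection formulas give
\[
 f_*\iota^*\iota_*f^*\beta=f_*\bigl(c_N(\Omega_f)\cup f^*\beta\bigr)=(-1)^N\chi(\Fl_n)\,\beta=(-1)^Nn!\,\beta.\qedhere
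\]
\end{proof}

\subsection{Eigenline classes}

Write $\mathcal V_\bullet$ for the universal flag on $\Mpar$, and define the normalized Chern roots
\[
 \xi_i=c_1(\mathcal V_i/\mathcal V_{i-1})-\tfrac1nc_1(\mathcal V)\in H^2(\Mpar),\qquad1\leq i\leq n.
\]

\begin{proposition}\label{prop:eigenlines}
Each $\xi_i$ restricts to zero on every fiber of $\hpar$ with $t\neq0$.
\end{proposition}

\begin{proof}
Let $Y$ be a nonempty such fiber. The pole $x$, the scalar $t$ and the characteristic polynomial of $\theta$ are constant on $Y$. At $x$ the polynomial has the $n$ distinct roots $t\mu_1,\dots,t\mu_n$. Let $\Sigma^\circ\ni x$ be the Zariski open set where its roots are distinct. These roots form an unramified covering $C^\circ\to\Sigma^\circ$ of degree $n$ inside the total space of $K_\Sigma(x)$.

We claim that $C^\circ$ is connected. Summing the roots that lie on one connected component gives a holomorphic section of $K_\Sigma(x)$ over $\Sigma^\circ$. Roots of a monic polynomial are locally bounded, so this section extends to $\Sigma$. Its residue at $x$ is $t\sum_{i\in I}\mu_i$, where $I\neq\varnothing$ indexes the points of the component above $x$. A differential with at most one pole has zero residue. By the choice of $\mu$, it follows that $I=\{1,\dots,n\}$, which proves the claim.

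The eigenspaces of the universal Higgs field form a line bundle on $C^\circ\times Y$. Since $C^\circ$ is path connected, its restrictions to the slices $\{y\}\times Y$ all have the same first Chern class. For the point $y=t\mu_i$ above $x$, the restriction is the $t\mu_i$-eigenline of the residue, which is isomorphic to $\mathcal V_i/\mathcal V_{i-1}$. Thus the $n$ classes $c_1(\mathcal V_i/\mathcal V_{i-1})|_Y$ are equal. Their sum is $c_1(\mathcal V)|_Y$, so $\xi_i|_Y=0$.
\end{proof}

\begin{theorem}\label{thm:bound}
For all $k\geq2$, $\eta\in H^*(\Sigma)$ and $j$,
\[
 c_k(\eta)\cup P_jH^*(\bM)\subseteq P_{j+k}H^*(\bM).
\]
\end{theorem}

\begin{proof}
Give the three spaces in \eqref{eq:correspondence} the filtrations $F_\bullet$ defined by their maps to $\Blog$. By Lemma~\ref{lem:splitting} and Proposition~\ref{prop:eigenlines}, Lemma~\ref{lem:nearby} applies to $\hpar$ and each $\xi_i$. So each $\xi_i$ raises $F_\bullet H^*(\Mpar_0)$ by at most one, and
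\[
 \sigma_k=\frac1{k!}\sum_{i=1}^n\xi_i^k\Big|_{\Mpar_0}
\]
raises it by at most $k$.

On $\bZ$, the $\xi_i$ are the normalized Chern roots of $f^*\mathbb U$, so $\iota^*\sigma_k=f^*\nch_k(\mathbb U)$. The projection formula and Lemma~\ref{lem:splitting} then give, for $\beta\in H^*(\Sigma\times\bM)$,
\[
 f_*\iota^*\bigl(\sigma_k\cup\iota_*f^*\beta\bigr)=(-1)^Nn!\;\nch_k(\mathbb U)\cup\beta.
\]
By Lemma~\ref{lem:functorial}, the map $\iota_*f^*$ sends $F_m$ into $F_{m+2N}$, and $f_*\iota^*$ sends $F_m$ into $F_{m-2N}$. Hence
\begin{equation}\label{eq:ch-bound}
 \nch_k(\mathbb U)\cup F_mH^*(\Sigma\times\bM)\subseteq F_{m+k}H^*(\Sigma\times\bM)\qquad\text{for all }m.
\end{equation}

Pushforward along $\Sigma\times\bB\hookrightarrow\Blog$ is perverse $t$-exact, and so is pullback along $\Sigma\times\bB\to\bB$ after a shift by one. The K\"unneth formula therefore gives
\[
 F_{j+r+1}H^*(\Sigma\times\bM)=H^*(\Sigma)\otimes P_jH^*(\bM).
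\]
For $\alpha\in P_jH^*(\bM)$, we conclude from \eqref{eq:ch-bound} that $\nch_k(\mathbb U)\cup p_M^*\alpha$ lies in $H^*(\Sigma)\otimes P_{j+k}H^*(\bM)$. Multiplying by $p_\Sigma^*\eta$ and integrating over $\Sigma$ yields $c_k(\eta)\cup\alpha\in P_{j+k}H^*(\bM)$.
\end{proof}

\section{Multiplicativity of the perverse filtration}\label{sec:mult}

We begin with the variant part. The next statement and the idea of counting degrees are due to Wen \cite[Proposition~4.1]{Wen26}. We take the lower bound on degrees from Hausel--Pauly, which avoids the endoscopic decomposition.

\begin{proposition}\label{prop:square-zero}
We have $\Hvar\cup\Hvar=0$.
\end{proposition}

\begin{proof}
Let $p$ be the smallest prime factor of $n$. By \cite[Theorem~1.4]{HP12}, $\Gamma$ acts trivially on $H^m(\bM)$ for $m\leq2n^2(1-1/p)(g-1)$. Thus $\Hvar$ lies in degrees greater than $n^2(g-1)$, and a product of two variant classes lies in degrees greater than $2n^2(g-1)>2r$. On the other hand, $\bM$ is diffeomorphic to the twisted $\SL_n$ character variety \cite{HT03}, which is affine of dimension $2r$. So $H^m(\bM)=0$ for $m>2r$.
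\end{proof}

Let $C_j\subseteq\Hst$ be the span of the monomials $c_{k_1}(\eta_1)\cdots c_{k_s}(\eta_s)$ with $s\geq0$ and $k_1+\dots+k_s\leq j$. Nonabelian Hodge theory identifies $\Hst=H^*(\bM/\Gamma)$ with the cohomology of the twisted $\PGL_n$ character variety, and so gives it a weight filtration $W_\bullet$. We quote two facts.
\begin{enumerate}
\item[(a)] The classes \eqref{eq:taut} generate the algebra $\Hst$ (Markman \cite{Mar02}), and $C_j=W_{2j}=W_{2j+1}$ for all $j$ (Shende \cite{She17}). See \cite[Theorem~2.1]{MS24} for the formulation for $\PGL_n$.
\item[(b)] For all $i$, $\dim\Gr^W_{2r-2i}\Hst=\dim\Gr^W_{2r+2i}\Hst$. This is the numerical part of Mellit's curious hard Lefschetz theorem \cite{Mel25}. Mellit works with $\GL_n$, whose cohomology is $\Hst\otimes H^*((\C^*)^{2g})$ as a mixed Hodge structure \cite[Section~2.2]{HRV08}. The second factor has symmetric weights, so the symmetry passes to $\Hst$.
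\end{enumerate}

The following proposition is the known $P=W$ theorem for $\PGL_n$. We recover it from Theorem~\ref{thm:bound} by the dimension count of \cite[Section~2.1]{MS24}.

\begin{proposition}\label{prop:PC}
For every $j$, we have $P_j\Hst=C_j$.
\end{proposition}

\begin{proof}
The unit $\Q_{\bB}\to Rh_*\Q_{\bM}$ factors through $\ptau_{\leq r}Rh_*\Q_{\bM}$, so $1\in P_0$. Repeated use of Theorem~\ref{thm:bound} gives $C_j\subseteq P_j\Hst$ for all $j$.

Apply the decomposition theorem and relative hard Lefschetz \cite[6.2.5, 6.2.10]{BBD82} to $h$, with a $\Gamma$-invariant ample class. They give $\dim\Gr^P_{r-i}\Hst=\dim\Gr^P_{r+i}\Hst$. By (a) and (b), the filtration $C_\bullet$ has the same symmetry. Consequently
\[
 \dim C_j+\dim C_{2r-1-j}=\dim\Hst=\dim P_j\Hst+\dim P_{2r-1-j}\Hst.
\]
Each term on the left is at most the corresponding term on the right, so $C_j=P_j\Hst$.
\end{proof}

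\begin{theorem}\label{thm:main}
For all $i$ and $j$,
\[
 P_iH^*(\bM)\cup P_jH^*(\bM)\subseteq P_{i+j}H^*(\bM).
\]
\end{theorem}

\begin{proof}
Let $\alpha\in P_i$ and $\beta\in P_j$ be homogeneous. As $\Gamma$ preserves $P_\bullet$, the invariant and variant components of $\alpha$ lie in $P_i$, and those of $\beta$ lie in $P_j$. Proposition~\ref{prop:square-zero} gives
\[
 \alpha\cup\beta=\alpha_{\mathrm{st}}\cup\beta\pm\beta_{\mathrm{st}}\cup\alpha_{\mathrm{var}}.
\]
By Proposition~\ref{prop:PC}, $\alpha_{\mathrm{st}}\in C_i$ and $\beta_{\mathrm{st}}\in C_j$. By Theorem~\ref{thm:bound}, multiplication by an element of $C_m$ raises $P_\bullet H^*(\bM)$ by at most $m$. Both terms therefore lie in $P_{i+j}H^*(\bM)$.
\end{proof}

\end{document}
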